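\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\St}{{\mathcal S}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\sub}[1]{\langle #1\rangle}

\begin{document}

\title[The graphs of non-degenerate linear codes: a short proof]
{A short proof of the extension theorem for the graphs of non-degenerate linear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C60, 51E20, 94B05}
\keywords{non-degenerate linear code, Grassmann graph, collineation}

\begin{abstract}
Let $\Gamma(n,k)_q$, $1<k<n-1$, be the graph induced on the non-degenerate linear $[n,k]_q$ codes by the Grassmann graph.
Pankov proved that an isomorphism of $\Gamma(n,k)_q$ onto any subgraph of the Grassmann graph
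is the restriction of exactly one automorphism of the latter, except when $q=k=2$, where this is false.
We give a short proof of both statements which needs no description of the maximal cliques of $\Gamma(n,k)_q$.
Its main step holds over every finite field: a permutation of the points of the projective space
is a collineation as soon as it sends the non-degenerate lines to lines.
\end{abstract}

\maketitle

\section{Introduction}
Grassmann graphs are met in several areas.
Over finite fields they form one of the basic families of distance regular graphs \cite{BCN},
and in geometry they arise from buildings of type $A$ \cite{Pbook}.
Chow \cite{Chow} showed that all their automorphisms come from semilinear maps, apart from the trivial case of complete graphs.

Coding theory offers another interpretation.
The $k$-dimensional subspaces of $\F_q^n$ are the linear $[n,k]_q$ codes,
and an edge of the Grassmann graph joins two codes with a common subcode of dimension $k-1$.
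A coordinate which vanishes on a whole code carries no information.
It is therefore natural to keep only the codes without such coordinates, which are called non-degenerate.

The resulting graph $\Gamma(n,k)_q$ was introduced by Kwiatkowski and Pankov,
who studied its distances \cite{KP1} and its maximal cliques and automorphisms \cite{KP2}.
For graphs of smaller classes of codes, see \cite{CG,CGK,KPP}.
Pankov \cite{P1} proved that, for $1<k<n-1$, each embedding of $\Gamma(n,k)_q$ in the Grassmann graph
comes from a unique automorphism of the Grassmann graph, unless $q=k=2$.
He later showed that the exceptional embedding is essentially unique \cite{P2},
and that for $q>n-k$ the Grassmann graph can be reconstructed from $\Gamma(n,k)_q$ \cite{P3}.

We give a shorter proof of the theorem from \cite{P1}.
The original proof, the only one known to us, rests on the description of cliques from \cite{KP2}
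and treats $q\ge 3$ and $q=2$ by separate arguments in coordinates.
Like that proof, ours follows Chow's plan of descending from $k$-dimensional subspaces to points.
Three things change.
\begin{enumerate}
\item[$\bullet$] Stars with a degenerate centre are needed only for lines, where one pencil argument handles them
(Lemma \ref{lemma-conc}). This replaces the estimates in \cite[Lemma 10]{P1}.
\item[$\bullet$] The map on points is shown to be a collineation by an induction whose step takes place in a single plane
(Lemma \ref{lemma-coll}). This replaces the case analysis in \cite[Lemmas 12, 13, 18]{P1}.
\item[$\bullet$] We return from lines to codes in one step, the same for all $q$ (Lemma \ref{lemma-up}),
without extending any map to degenerate $(k-1)$-dimensional subspaces.
\end{enumerate}
The following ideas are taken from \cite{P1}, and are proved again here:
the counting in Lemma \ref{lemma-star} for $n\ne 2k$, the maps $f_j$ of Lemma \ref{lemma-down},
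the configurations in Lemma \ref{lemma-inj}, and the first step of Lemma \ref{lemma-up}.
The example for $q=k=2$ is also Pankov's, and \cite[Remark 5]{P2} notes that it comes from a map on points.
We write it as a central projection, which makes it quick to check.

Our only tools are standard facts about Grassmann graphs, the Fundamental Theorem of Projective Geometry
and, for uniqueness alone, Chow's theorem.

\section{Result}
Let $V=\F_q^n$, with standard basis $e_1,\dots,e_n$, and let $1<k<n-1$. In particular, $n\ge 4$.
Write $\G_j$ for the set of $j$-dimensional subspaces of $V$.
Two elements of $\G_j$ are {\it adjacent} if they meet in a subspace of dimension $j-1$.
This relation defines the {\it Grassmann graph} $\Gamma_j(V)$, which is connected.

A {\it semilinear automorphism} of $V$ is an additive bijection $l:V\to V$ such that $l(ax)=\sigma(a)l(x)$
for a fixed automorphism $\sigma$ of $\F_q$.
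The map $X\mapsto l(X)$ is then an automorphism of $\Gamma_k(V)$.
For $n=2k$ so is $X\mapsto l(X)^{\perp}$, where $\perp$ refers to the standard bilinear form.
Chow's theorem \cite{Chow} says that $\Gamma_k(V)$ has no other automorphisms.

Let $C_i$ be the hyperplane $x_i=0$.
A subspace is {\it non-degenerate} if it lies in none of $C_1,\dots,C_n$.
Any subspace containing a non-degenerate one is non-degenerate.
We write $\C_j$ for the set of non-degenerate elements of $\G_j$,
and $\Gamma(n,k)_q$ for the subgraph of $\Gamma_k(V)$ induced by $\C_k$.

\begin{theorem}[Pankov \cite{P1}]\label{main}
Let $1<k<n-1$.
\begin{enumerate}
\item[{\rm (1)}] If $q\ge 3$ or $k\ge 3$, then each isomorphism of $\Gamma(n,k)_q$ onto a subgraph of $\Gamma_k(V)$
is the restriction of exactly one automorphism of $\Gamma_k(V)$.
\item[{\rm (2)}] If $q=k=2$, then $\Gamma_k(V)$ has a subgraph $\Gamma$ isomorphic to $\Gamma(n,k)_q$
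such that no isomorphism of $\Gamma(n,k)_q$ onto $\Gamma$ extends to an automorphism of $\Gamma_k(V)$.
\end{enumerate}
\end{theorem}

Subgraphs here need not be induced.
So the maps in (1) are all injections $\C_k\to\G_k$ which are {\it adjacency preserving},
in the sense that adjacent subspaces have adjacent images.

\section{Preliminaries}

\subsection{Maximal cliques in the Grassmann graph}
Let $1<j<n-1$ and put $[m]_q=1+q+\dots+q^{m-1}$.
For $M\in\G_{j-1}$, the {\it star} $\St(M)$ is the set of the $[n-j+1]_q$ elements of $\G_j$ containing $M$.
For $Z\in\G_{j+1}$, the {\it top} $\T(Z)$ is the set of the $[j+1]_q$ elements of $\G_j$ contained in $Z$.
The following facts are standard \cite{BCN,Pbook}.
\begin{enumerate}
\item[(C1)] Every clique of $\Gamma_j(V)$ lies in a star or in a top.
\item[(C2)] Two distinct stars, or two distinct tops, share at most one element.
A star and a top share either $0$ or $q+1$ elements.
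\end{enumerate}

\subsection{Non-degenerate points and lines}
Subspaces of dimension $1$, $2$ and $3$ will be called {\it points}, {\it lines} and {\it planes}.
For $j=2$, (C1) says that pairwise intersecting lines have a common point or lie in a common plane.
We use the Fundamental Theorem of Projective Geometry \cite[Theorem 2.26]{Artin} in the following form:
a permutation of $\G_1$ which sends every line onto a line is induced by a semilinear automorphism of $V$.

Put $u=(1,\dots,1)$. When $q=2$, we identify points with non-zero vectors, and $u$ is the only non-degenerate point.

\begin{lemma}\label{lemma-basic}
For $q\ge 3$ the following holds.
\begin{enumerate}
\item[{\rm (i)}] The non-degenerate points span $V$. Hence so do the non-degenerate lines through any given point.
\end{enumerate}
For $q=2$ the following hold.
\begin{enumerate}
\item[{\rm (ii)}] A plane through $u$ contains at most one non-degenerate line avoiding $u$.
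\item[{\rm (iii)}] The only non-degenerate line through $e_i$ is $\sub{e_i,u}$.
Each point other than $e_1,\dots,e_n$ lies on at least two non-degenerate lines.
\item[{\rm (iv)}] If each of $x$ and $y=x+u$ has at least two non-zero coordinates,
then there are $a,b$ such that $x,a,b,y$ are linearly independent and the lines
$\sub{x,a}$, $\sub{a,b}$, $\sub{b,y}$ are non-degenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Take the vectors $u$ and $u+te_i$ for $1\le i\le n$, where $t\ne 0,-1$.

(ii). Such a plane $Z$ has four lines avoiding $u$.
The degenerate lines $Z\cap C_i$ are among them. At least three of these are distinct, since their intersection is zero.

(iii). If $\sub{e_i,x}$ is non-degenerate, then $x$ is $u$ or $u+e_i$.
All lines through $u$ are non-degenerate.
If $x_i=1$ and $x\ne u,e_i$, then $\sub{x,u}$ and $\sub{x,u+e_i}$ are distinct non-degenerate lines.

(iv). After permuting the coordinates we have $x=(1,1,0,0,\dots)$.
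Put $a=u+e_1$ and $b=u+e_3$. The three lines are non-degenerate, because $x_1=b_1=y_3=1$.
The span of $x,a,b,y$ contains the independent vectors $x,u,e_1,e_3$.
\end{proof}

\section{General lemmas}
Throughout this section $f:\C_k\to\G_k$ is an adjacency preserving injection, and all values of $q$ and $k$ with $1<k<n-1$ are allowed.

\begin{lemma}\label{lemma-star}
Either $f(\St(M))$ is a star for every $M\in\C_{k-1}$, or $n=2k$ and it is a top for every $M\in\C_{k-1}$.
\end{lemma}

\begin{proof}
The set $f(\St(M))$ is a clique of the same size as a star. By (C1), it is a star or it lies in a top.
If $2k<n$, then tops are too small for the second possibility.

Let $2k=n$. Then $f(\St(M))$ is a star or a whole top.
If $M,M'\in\C_{k-1}$ are adjacent, their stars share exactly one element.
The same is true of the images, which therefore have the same type by (C2).
It remains to note that the graph on $\C_{k-1}$ is connected.
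Indeed, the vertices containing $u$ form a Grassmann graph of $V/\sub{u}$, and every other vertex is adjacent to one of them.

Let $2k>n$. Then $k\ge 3$, so $2^k>2k>n$. Suppose that $f(\St(M))\subset\T(W)$, and take $Z\in\G_{k+1}$ containing $M$.
The only degenerate hyperplanes of $Z$ are the $Z\cap C_i$, whence
$$|\T(Z)\cap\C_k|\ge [k+1]_q-n>[k]_q\ge [n-k+1]_q.$$
The image of this clique is too large for a star, so it lies in a top.
That top is $\T(W)$, since both contain the images of the $q+1$ elements of $\St(M)\cap\T(Z)$.
Applying this to two different subspaces $Z$, we get
$$2([k+1]_q-n)-1\le [k+1]_q.$$
Then $2^{k+1}-1\le[k+1]_q\le 2n+1\le 4k-1$, contrary to $2^k>2k$.
\end{proof}

For $n=2k$ the automorphism $X\mapsto X^{\perp}$ interchanges stars and tops.
Composing $f$ with it if necessary, we assume from now on that the first alternative of Lemma \ref{lemma-star} holds.

\begin{lemma}\label{lemma-down}
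There are adjacency preserving injections $f_j:\C_j\to\G_j$, $1\le j\le k$, such that $f_k=f$ and, for $2\le j\le k$,
\begin{equation}\label{eq-star}
f_j(\St(M))=\St(f_{j-1}(M))\quad\mbox{for all }M\in\C_{j-1}.
\end{equation}
Moreover, for adjacent $M,M'\in\C_{j-1}$ we have
\begin{equation}\label{eq-sum}
f_j(M+M')=f_{j-1}(M)+f_{j-1}(M').
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $f_j$ has been constructed and sends every $\St(M)$, $M\in\C_{j-1}$, onto a star; this is so for $j=k$.
Then \eqref{eq-star} defines an injection $f_{j-1}$.
For adjacent $M,M'$, the subspaces $f_{j-1}(M)$ and $f_{j-1}(M')$ are distinct hyperplanes of $f_j(M+M')$.
So they are adjacent and \eqref{eq-sum} holds.

To continue when $j\ge 3$, we must check that the clique $f_{j-1}(\St(N))$ is a star for each $N\in\C_{j-2}$.
If not, it lies in a top $\T(W)$.
By \eqref{eq-sum}, $f_j$ then sends all $j$-dimensional subspaces containing $N$ to $W$, although $f_j$ is injective.
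\end{proof}

By \eqref{eq-star}, the maps $f_j$ preserve inclusions between non-degenerate subspaces. Also, as $f_2$ is injective,
\begin{equation}\label{eq-iff}
P\subset L\;\Longleftrightarrow\; f_1(P)\subset f_2(L)\qquad\mbox{for }P\in\C_1,\ L\in\C_2.
\end{equation}

\begin{lemma}\label{lemma-conc}
For every point $Q$, the images under $f_2$ of the non-degenerate lines through $Q$ have a common point.
\end{lemma}

\begin{proof}
Put $P=\sub{u}$. By \eqref{eq-iff}, we may assume that $Q\ne P$.
Suppose that the statement fails.
Then there are at least three non-degenerate lines through $Q$, and by (C1) all their images lie in a plane $W$.
One of these lines is $P+Q$, so $f_1(P)\subset W$.

Let $L$ be any of the others. Then $f_2(L)$ is a line of $W$ avoiding $f_1(P)$.
The $q+1$ lines joining $P$ to the points of $L$ are sent to lines through $f_1(P)$ which meet $f_2(L)$.
Their images are therefore exactly the $q+1$ lines of $W$ through $f_1(P)$.
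As $f_2$ is injective, the plane $P+L$ does not depend on $L$.
Thus one plane through $P$ contains all non-degenerate lines through $Q$, and at least two of them avoid $P$.
This contradicts part (i) or part (ii) of Lemma \ref{lemma-basic}.
\end{proof}

We now define a map $g:\G_1\to\G_1$.
If $Q$ lies on at least two non-degenerate lines, let $g(Q)$ be the unique common point given by Lemma \ref{lemma-conc}.
For such $Q$ and for $P\in\C_1$, \eqref{eq-iff} shows that $g(Q)=f_1(P)$ if and only if $Q=P$.
By Lemma \ref{lemma-basic}, only the points $e_i$ in the case $q=2$ remain.
Here $g(u)$ and $g(u+e_i)$ are distinct points of the line $f_2(\sub{e_i,u})$, and we let $g(e_i)$ be its third point.
For all points $Q$ we then have
\begin{align}
g(Q)\subset f_2(L)&\quad\mbox{if }Q\subset L\in\C_2,\label{eq-inc}\\
g(Q)\ne g(P)&\quad\mbox{if }Q\ne P\in\C_1.\label{eq-ne}
\end{align}

\section{Proof of Theorem \ref{main}. The case $q\ge 3$ or $k\ge 3$}
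We keep the notation of the previous section. The assumption on $q$ and $k$ is used only in the next lemma.

\begin{lemma}\label{lemma-inj}
The map $g$ is a permutation of $\G_1$.
\end{lemma}

\begin{proof}
As $\G_1$ is finite, it is enough to prove injectivity. Suppose that $g(Q)=g(R)$ and $Q\ne R$.
Let $P\in\C_1$. By \eqref{eq-ne}, neither $Q$ nor $R$ is $P$, and \eqref{eq-inc} gives
$$f_2(P+Q)=g(P)+g(Q)=g(P)+g(R)=f_2(P+R).$$
Hence $P+Q=P+R$. So every non-degenerate point lies on the line $Q+R$.
For $q\ge 3$ this contradicts Lemma \ref{lemma-basic}(i).

Let $q=2$. Then $k\ge 3$, so $f_3$ is defined.
We have just shown that distinct points $x,y$ with $g(x)=g(y)$ satisfy $y=x+u$.
Suppose that such a pair exists. Since $g(e_i)\ne g(u+e_i)$, each of $x,y$ has at least two non-zero coordinates.
Take $a,b$ from Lemma \ref{lemma-basic}(iv).
As $a\ne x+u$, we have $g(a)\ne g(x)$, and so $f_2(\sub{x,a})=g(x)+g(a)$. By \eqref{eq-sum} and \eqref{eq-inc},
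$$f_3(\sub{x,a,b})=f_2(\sub{x,a})+f_2(\sub{a,b})=g(x)+f_2(\sub{a,b}).$$
In the same way, $f_3(\sub{y,a,b})=g(y)+f_2(\sub{a,b})$.
Thus $f_3$ takes the same value on two distinct planes, which is impossible.
\end{proof}

By \eqref{eq-inc} and Lemma \ref{lemma-inj}, $g$ sends each non-degenerate line $L$ onto the line $f_2(L)$.
This property alone is enough to control the degenerate lines.

\begin{lemma}\label{lemma-coll}
If a permutation $g$ of $\G_1$ sends every non-degenerate line onto a line, then it sends every line onto a line.
\end{lemma}

\begin{proof}
We use induction on the number $c(L)$ of hyperplanes $C_i$ containing the line $L$. The case $c(L)=0$ is the hypothesis.
Let $L\subset C_i$, and consider the point $E=\sub{e_i}$ and the plane $Z=L+E$.
There are $q^2$ lines of $Z$ avoiding $E$. Let ${\mathcal L}$ consist of the $q^2-1$ of them other than $L$.

A line $Y\in{\mathcal L}$ is not in $C_i$, because $Z\cap C_i=L$.
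For $j\ne i$, it is in $C_j$ if and only if $L$ is, because $Y+E=L+E$ and $E\subset C_j$.
So $c(Y)=c(L)-1$, and $g(Y)$ is a line by induction.

The lines of ${\mathcal L}$ intersect pairwise and cover $q^2+q$ points, namely all points of $Z$ except $E$.
Such a point lies on $q-1$ of them if it is on $L$, and on $q$ of them otherwise.
Since $g$ is a permutation, the lines $g(Y)$, $Y\in{\mathcal L}$, have the same intersection pattern.
They have no common point, as $q<q^2-1$.
By (C1) they lie in a plane $Z'$, and they cover all its points except one, say $E'$.
Hence they are all but one of the $q^2$ lines of $Z'$ avoiding $E'$.
The remaining line consists exactly of the points which lie on $q-1$ of the lines $g(Y)$, and these points form $g(L)$.
\end{proof}

By the Fundamental Theorem of Projective Geometry, $g$ is induced by a semilinear automorphism $l$ of $V$.
So $f_2(L)=l(L)$ for all $L\in\C_2$.

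\begin{lemma}\label{lemma-up}
We have $f(X)=l(X)$ for all $X\in\C_k$.
\end{lemma}

\begin{proof}
Only the case $k\ge 3$ is left. Replacing every $f_j$ by $l^{-1}f_j$, we may assume that $f_2$ is the identity.
Then $f(X)$ contains all non-degenerate lines of $X$, and we must show that $f(X)=X$. Consider the set
$$D=\{u,\,u-e_1,\,\dots,\,u-e_n\},$$
which spans $V$.

Suppose first that $X$ contains some $z\in D$.
If $z=u$, all lines through $z$ are non-degenerate.
If $z=u-e_i$, so are all lines $\sub{z,x}$ with $x\in X\setminus C_i$.
In both cases $X$ is spanned by non-degenerate lines, and $f(X)=X$.

Now suppose that $X\cap D=\emptyset$, and fix $z\in D$.
As $M$ runs over the $[k]_q$ hyperplanes of $X$, the subspaces $M+\sub{z}$ are distinct elements of the top $\T(X+\sub{z})$,
all adjacent to $X$. At most one of them is degenerate, since this requires $z=u-e_i$ and $M=X\cap C_i$.
The others are fixed by $f$, by the previous paragraph.
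So $f(X)$ belongs to a clique which has at least $[k]_q-1>q+1$ elements in this top.
By (C1) and (C2), the whole clique lies in the top, and therefore
$$f(X)\subset X+\sub{z}.$$
Since $D$ spans $V$ and $k\le n-2$, there are $z,z'\in D$ with $X+\sub{z}\ne X+\sub{z'}$.
These two subspaces intersect in $X$, whence $f(X)=X$.
\end{proof}

Thus $f$ extends to an automorphism of $\Gamma_k(V)$.

For uniqueness, consider an automorphism of $\Gamma_k(V)$ which fixes every element of $\C_k$.
It preserves the stars $\St(M)$, $M\in\C_{k-1}$, so by Chow's theorem it is induced by a semilinear automorphism $s$ of $V$.
Each non-degenerate line is an intersection of elements of $\C_k$, so it is fixed by $s$.
Hence $s$ fixes all points lying on two such lines.
By Lemma \ref{lemma-basic}, this leaves only the points $e_i$ for $q=2$, and they are fixed because $e_i=u+(u+e_i)$.
So $s$ fixes all points, and hence all subspaces. Part (1) of Theorem \ref{main} is proved.

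\section{Proof of Theorem \ref{main}. The case $q=k=2$}
Let $P=\sub{u}$ and let $H$ be any hyperplane not containing $P$.
We keep the lines through $P$ in place and project all other lines from $P$ to $H$. That is, for $L\in\C_2$ we put
$$h(L)=\begin{cases}L&\mbox{if }P\subset L,\\ (L+P)\cap H&\mbox{if }P\not\subset L.\end{cases}$$
In the second case the line $h(L)$ avoids $P$, and the plane $h(L)+P=L+P$ determines $L$ by Lemma \ref{lemma-basic}(ii).
So $h$ is injective.

If $L\in\C_2$ contains $P$, then so does $h(L)$.
If $L$ contains a point $Q\ne P$, then $h(L)$ contains the point $(Q+P)\cap H$.
So $h$ is adjacency preserving.
The images of the vertices and edges of $\Gamma(n,2)_2$ therefore form a subgraph $\Gamma$ of $\Gamma_2(V)$ isomorphic to $\Gamma(n,2)_2$.

Apply Lemma \ref{lemma-basic}(iv) to $x=e_1+e_2$ and $y=x+u$.
The non-degenerate lines $\sub{x,a}$ and $\sub{b,y}$ are not adjacent,
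but their images are, since both contain the point $\sub{x,u}\cap H=\sub{y,u}\cap H$.
Thus $\Gamma$ is not an induced subgraph of $\Gamma_2(V)$.
Automorphisms carry induced subgraphs to induced subgraphs, so no automorphism of $\Gamma_2(V)$ carries $\Gamma(n,2)_2$ onto $\Gamma$.
This proves part (2) of Theorem \ref{main}.

\end{document}
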